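\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\P{\mathbb P}
\def\cM{\mathcal M}\def\cH{\mathcal H}\def\cE{\mathcal E}\def\cK{\mathcal K}\def\cU{\mathcal U}
\def\mfs{\mathfrak s}\def\bb{\mathbf b}\def\de{\delta}\def\om{\omega}\def\ze{\zeta}\def\eset{\emptyset}
\def\ov{\overline}\def\hy{\hat y}\def\ind{\operatorname{ind}}\def\st{\mathrm{st}}\def\ev{\mathrm{ev}}

\begin{document}
\title{Non-simple log pseudo-holomorphic curves\\ and Gromov--Witten pseudocycles of semi-positive pairs}
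\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farajzadeh-Tehrani conjectured that logarithmic Ruan--Tian perturbations give Gromov--Witten pseudocycles for every strongly semi-positive pair $(X,D)$, where $D$ is a simple normal crossings symplectic divisor. We prove this for generic elements of a complete space of perturbations, and show that ordinary semi-positivity suffices, in every dimension and genus. We also treat divisors that are only nonnegative on holomorphic spheres. For these we need the strong condition only on intersections of at least two components of $D$, where it is automatic if $\dim_\C X\le3$. An example shows that the underlying dimension estimate can fail without it if $\dim_\C X=4$.
\end{abstract}
{\small\tableofcontents}

\section{Introduction}
Ruan and Tian \cite{RT} defined the Gromov--Witten invariants of a semi-positive symplectic manifold by counting solutions of a perturbed Cauchy--Riemann equation. Their construction works because the nodal solutions have image of real codimension at least two. In \cite{FT2}, Farajzadeh-Tehrani set up the corresponding problem relative to a simple normal crossings (\textbf{SNC}) symplectic divisor in the sense of \cite{FMZ}. The codimension estimate was left as a conjecture when the divisor is singular. This paper proves it.

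\subsection{Log pseudo-holomorphic curves}
Let $(X,\om)$ be a closed symplectic manifold of real dimension $2n$, and let $D=\bigcup_{i\in[N]}D_i$ be an SNC symplectic divisor. For $I\subset[N]=\{1,\dots,N\}$ and $B\in H_2(X,\Z)$, put
$$D_I=\bigcap_{i\in I}D_i,\qquad D_I^\circ=D_I\setminus\bigcup_{j\notin I}D_j,\qquad B\cdot D=(B\cdot D_i)_{i\in[N]},\qquad c(B)=c_1^{TX}(B)-\sum_iB\cdot D_i.$$
Fix $g,k\in\N$, a class $A$, and contact vectors $\mfs=(s_a)_{a\in[k]}\in(\N^N)^k$ with sum $A\cdot D$. The moduli space $\ov\cM^{\log}_{g,\mfs}(X,D,A,\nu)$ of log $(J,\nu)$-holomorphic curves was introduced in \cite{FT1,FT2}; we recall it in Section~\ref{moduli}. Its \textbf{main stratum} consists of the maps with smooth domain and image not contained in $D$. The expected complex dimension is
$$d=c(A)+(n-3)(1-g)+k.$$
Stabilization and evaluation give a map $\st\times\ev$ to $\ov\cM_{g,k}\times X^\mfs$, where $X^\mfs=\prod_aD_{\operatorname{supp}s_a}$.

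Virtual approaches to counting such curves are due to Gross--Siebert and Abramovich--Chen \cite{GS,AC} in algebraic geometry, and to Parker \cite{P3} and Ionel \cite{I} in symplectic topology. Perutz and Sheridan \cite{PS} use semi-positivity and stabilizing divisors to construct relative Fukaya categories. Our question is the one of \cite{FT2}: when do Ruan--Tian perturbations alone suffice?

\subsection{Semi-positive pairs}
Following \cite[Dfn~1.6]{FT2}, $D$ is \textbf{Nef} if $B\cdot D_i\ge0$ for all $i$ and all $B\in\pi_2(X)$ with $\om(B)>0$. The triple $(X,D,\om)$ is \textbf{semi-positive} if $D$ is Nef and
\begin{equation}\label{sp}
c(B)\ge 3-n+|I|-\min\Big(2,\sum_{j\notin I}B\cdot D_j\Big)\quad\Longrightarrow\quad c(B)\ge0
\end{equation}
for all $I$ and all $B\in\pi_2(D_I)$ with $\om(B)>0$. It is \textbf{positive} if the conclusion is $c(B)>0$. \emph{Strong} semi-positivity \cite[Dfn~1.10]{FT2} also asks for $c(B)\ge2-\de$, where $\de$ is the least number of points at which a sphere of class $B$ in $D_I$ meets the other components of $D$. (Spheres disjoint from $D$ are exempt.)

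The codimension estimate is stated for smooth $D$ in \cite[Prp~1.7]{FT2}, and \cite[Conj~1.12]{FT2} predicts it for strongly semi-positive SNC pairs. The obstacle is that replacing a non-simple map by a simple one destroys the logarithmic matching conditions at the nodes. In the next theorem, $\cH$ is the space of logarithmic pairs $(J,\nu)$ of Section~\ref{pert}. It enlarges the space used in \cite{FT2}, for the reason given in Remark~\ref{space}.

\begin{theorem}\label{main}
Suppose $(X,D,\om)$ is semi-positive and $2g+k\ge3$. For every $(J,\nu)$ in a residual subset of $\cH$, the following hold.
\begin{enumerate}[label=$(\arabic*)$]
\item The main stratum is a naturally oriented smooth manifold of real dimension $2d$.
\item The image under $\st\times\ev$ of its complement in $\ov\cM^{\log}_{g,\mfs}(X,D,A,\nu)$ is covered by smooth maps from even-dimensional manifolds of real dimension at most $2d-2$.
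\item The restriction of $\st\times\ev$ to the main stratum is a pseudocycle.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Take $(J,\nu)$ in a path component of $\cH$ that contains pairs from \cite{FT2}. The class of this pseudocycle, divided by the degree of the cover of $\ov\cM_{g,k}$ used to define $\nu$, is independent of the choices. It is invariant under deformations of $\om$ through semi-positive forms.
\end{corollary}

For example, this applies to every SNC divisor of degree at most $n+1$ in $\P^n$. That includes the union of a cubic and a hyperplane in $\P^4$, which motivates the strong condition in \cite[Sec~4.5]{FT2}. We make no claim about deformations through forms that are not semi-positive.

\subsection{Weakening the Nef condition}
The Nef condition above is restrictive, so we prove more. A component of a map has \textbf{depth} $I$ if its image lies in $D_I$ and meets $D_I^\circ$. Its \textbf{contact points} are the points mapped outside $D_I^\circ$. A simple $J$-holomorphic sphere of depth $I$ and class $B$ with $\de$ contact points has \textbf{index}
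$$\ind=c(B)+n-|I|-3+\de.$$
A \textbf{bubble} of $(J,\nu)$ is a simple sphere covered by a contracted component of a stable $(J,\nu)$-map of type $(g,k,A)$. Consider the following conditions.
\begin{itemize}
\item[(N)] $B\cdot D_i\ge0$ for every bubble and every $i$.
\item[(S)] $c(B)\ge0$ for every bubble with $\de\le2$ and $\ind\ge0$.
\item[(A)] The vectors $B\cdot D$ of all bubbles are positive multiples of one vector $\bb\in\Q^N$, possibly zero.
\item[(B)] $c(B)\ge2-\de$ for every bubble with $|I|\ge2$, $\de\le2$ and $\ind\ge0$.
\end{itemize}

\begin{theorem}\label{general}
Let $2g+k\ge3$, and let $\cU\subset\cH$ be an open set on which \textup{(N)}, \textup{(S)}, and one of \textup{(A)}, \textup{(B)} hold. Then the conclusions of Theorem~\ref{main} hold on a residual subset of $\cU$. The homology class is constant along paths of data, with $\om$ allowed to vary, near which these hypotheses hold.
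\end{theorem}

This contains Theorem~\ref{main}. Indeed, \eqref{sp} implies (S). A linear function on $\pi_2(X)$ that is nonnegative wherever $\om>0$ is a nonnegative multiple of $\om$, unless $\om$ vanishes on $\pi_2(X)$. So the Nef condition implies (N) and (A).

Condition (B) is vacuous for smooth $D$. It also holds whenever $n\le3$: a sphere with $|I|\ge2$ is then a component of $D_I$, and $c(B)=2-\de$. For instance, let $X$ be projective of dimension at most three, with $-(K_X+D)$ and all $D_i$ nef in the algebraic sense. By Gromov compactness, Theorem~\ref{general} applies near the integrable structure.

The unstable range of the conjecture is covered by the next statement, which applies to all positive pairs. In it, every component counts as contracted.

\begin{theorem}\label{unstable}
Let $g=0$, $k\le2$, $A\ne0$ and $\nu=0$. Suppose \textup{(N)} holds on an open set of logarithmic $J$, and \textup{(S)} holds there with $c(B)>0$. Then the conclusions of Theorem~\ref{general} hold for $\ev$, with the simple maps in the main stratum in place of the main stratum.
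\end{theorem}

Finally, one cannot omit both (A) and (B) once $n=4$.

\begin{proposition}\label{counter}
There are a projective SNC pair $(X,D)$ with $n=4$, $K_X+D=0$ and all $D_i$ nef, data $(g,\mfs,A)$ with $d=-1$, and a nonempty open set $\cU\subset\cH$ with the following property. On $\cU$, conditions \textup{(N)} and \textup{(S)} hold and $\ov\cM^{\log}_{g,\mfs}(X,D,A,\nu)$ contains a non-simple map.
\end{proposition}

This contradicts conclusion (2). We do not know whether (3) can fail under (N) and (S) alone.

The proofs do not pass to an underlying simple map. We record the spheres one at a time and count the parameters that each adds, using transversality only for spheres not yet recorded. The log matching conditions are kept modulo a suitable subtorus. Under (B), constant components with repeated branches are controlled by a residue argument. It is modelled on the standard dimension bound for Severi varieties; see \cite{CH}.

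\section{Moduli spaces of log $(J,\nu)$-curves; review}\label{moduli}
From now on, \emph{dimension} means half the real dimension.

\subsection{Logarithmic perturbations}\label{pert}
Fix Hermitian line bundles $L_i$ on $X$ with sections $\sigma_i$ that vanish transversely, exactly along $D_i$. An $\om$-tame $J$ is \textbf{logarithmic} if each $L_i$ has a unitary connection with $(\nabla\sigma_i)^{0,1}=0$. This is Parker's $\bar\partial\log$ compatibility \cite[Sec~14]{P1}. It holds for complex structures making the $\sigma_i$ holomorphic. It also holds for the structures of \cite{FT2}, with $\sigma_i$ the tautological section of the normal bundle near $D_i$.

The sections of $TX(-\log D)$ are the vector fields $\xi$ such that each $\nabla_\xi\sigma_i$ is a smooth multiple of $\sigma_i$. Over $D_I^\circ$ this bundle is an extension of $TD_I$ by $\C^I$.

Choose a regular finite cover of $\ov\cM_{g,k}$ with a universal family $\ov{\mathfrak U}$, as in \cite[Sec~3.1]{FT2}, and embed $\ov{\mathfrak U}$ in a projective manifold $M$. Fix a small neighborhood of the nodes and marked points whose closure contains no component of a fiber. A \textbf{perturbation} $\nu$ is an antilinear bundle map $TM\to TX(-\log D)$ over $M\times X$ that vanishes over this neighborhood.

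Let $\cH$ be the space of pairs $(J,\nu)$, with the $C^\infty$ topology on $J$, $\nu$ and the connections. It is a separable Fr\'echet manifold. The variations of $J$ are the antilinear maps $Y\colon TX\to TX(-\log D)$, and a chart is $Y\mapsto J+Y(1+\frac12JY)^{-1}$.

A $(J,\nu)$-map consists of a map $\phi$ contracting a nodal curve $\Sigma$ onto a fiber of $\ov{\mathfrak U}$ and a solution of $\bar\partial u=(\phi,u)^*\nu$. By Gromov's graph construction, $(\phi,u)$ is holomorphic for a tame structure on $M\times X$. That structure is logarithmic for $M\times D$. Hence $u^*L_i$ is a holomorphic line bundle and $u^*\sigma_i$ is a holomorphic section.

\begin{remark}\label{space}
The pairs in \cite{FT2} are $\C^*$-invariant on some neighborhood of each $D_i$. That space is not complete, and it is too small for transversality. For example, let $D\subset\P^4$ be a quintic. For each such $J$ there is a degree one sphere in $D$. Take a double cover of it, a marked point, and a small section of the pulled-back normal bundle vanishing to order $10$ at that point. This gives a four-dimensional family of simple spheres not contained in $D$, whereas $d=2$. We therefore do not use \cite[Thm~1.5]{FT2}.

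The smallest natural enlargement also works. The variations used in Lemma~\ref{trans} can be extended invariantly from $D_I^\circ$ and cut off by a product of functions of the $|\sigma_i|$. So Theorems~\ref{main}, \ref{general} and~\ref{unstable} also hold with $\cH$ replaced by the closure of the set of pairs that are invariant near $D$.
\end{remark}

\subsection{Log maps}
Let $X_I\to D_I^\circ$ be the product of the complements of the zero sections in $L_i$, $i\in I$. It is a principal bundle for $G_I=(\C^*)^I$, and $\dim X_I=n$. For a subspace $S\subset\Q^I$, let $G_S\subset G_I$ be the corresponding subtorus. We write $G_s$ for $G_{\Q s}$.

Consider a stable $(J,\nu)$-map with components $v$, of depth $I_v$ and class $A_v$. The components not contracted by $\phi$ are \textbf{principal}. The contracted ones are $J$-holomorphic spheres, and the constant ones among them are \textbf{ghosts}. The \textbf{sphere of} a contracted non-ghost component is the simple sphere that it covers.

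Put $\ze_{v,i}=u_v^*\sigma_i$ for $i\notin I_v$. For $i\in I_v$, choose a nonzero meromorphic section $\ze_{v,i}$ of $u_v^*L_i$. All zeros and poles must lie at the special (marked or nodal) points. Away from these points, $f_v=(u_v,(\ze_{v,i})_{i\in I_v})$ is a map to $X_{I_v}$. At a special point $q$ with $u(q)\in D^\circ_{I_q}$, the orders form a vector $s_q\in\Z^{I_q}$. The leading coefficients define the \textbf{value}
$$\hy_q\in\cE_q=X_{I_q}/G_{s_q},$$
which does not depend on the local coordinate. We have $\dim\cE_q=n-1$ if $s_q\ne0$, and $\dim\cE_q=n$ otherwise. These data form a \textbf{log map} if the following hold.
\begin{itemize}
\item[(L1)] The order at the marked point $z_a$ is $s_a$, and the two orders at each node are opposite.
\item[(L2)] There are \textbf{positions} $p_v\in\N^N$, with support $I_v$, such that $p_{v'}-p_v\in\Q_{>0}s_q$ whenever $q\in v$ is glued to $v'$.
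\item[(L3)] The sections $\ze_{v,i}$, $i\in I_v$, can be scaled so that the two values at each node agree.
\end{itemize}
This restates the definition in \cite[Sec~3.3]{FT2}; condition (L3) is the equation $\mathrm{ob}_\Gamma=1$. Multiplying every $f_v$ by $t^{p_v}$, for one $t\in\C^*$, preserves the matching in (L3).

\begin{proposition}\label{limit}
If $(J_t,\nu_t)\to(J,\nu)$ in $\cH$, then every Gromov limit of elements of the corresponding main strata underlies a log map. The sections $\sigma_i$ may also vary continuously with $t$.
\end{proposition}

This is the part of the compactness theorems of \cite{FT1,P2} that we need. Appendix~\ref{app} proves it in our setting.

\section{Transversality}
\subsection{Universal moduli spaces}
A \textbf{family} of dimension $e$ is a second countable space over $\cH$ that is locally the zero set of a smooth submersion from an open subset of $\cH\times\R^{a+2e}$ to $\R^a$. By finite-dimensional reduction, a universal moduli space with surjective linearization is a family.

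The fiber of a family over a generic point of $\cH$ is a manifold of dimension $e$. Indeed, regularity on a compact part of a chart is an open condition, and it is dense by Sard's theorem applied to finitely many variations. In the same way, the preimage of the interior of a generic path with given endpoints has real dimension $2e+1$.

\begin{lemma}\label{trans}
Fix a depth $I$, a class $B$, and orders at $l$ special points.
\begin{enumerate}[label=$(\arabic*)$]
\item The pairs $(u,\ze)$ with $u$ a simple sphere form, modulo reparametrization, a family of dimension $c(B)+n-3+l$. The product of the values $\hy_q$ is a submersion. For this it suffices to vary $J$ in a small ball about an injective immersed point of $u$ in $D_I^\circ$.
\item The same holds for a principal component of genus $g'$, varying only $\nu$ near one point of its graph. The dimension is $c(B)+n(1-g')$ plus the number of parameters of the marked domain.
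\end{enumerate}
\end{lemma}

\begin{proof}
The argument follows \cite[Sec~3.4]{MS} and \cite[Sec~6]{CM}. First ignore $\ze$ and the contact orders, and let $D_u$ be the linearized operator on $u^*TD_I$. Conjugating $D_u$ by $z^m$ at the special points gives a Cauchy--Riemann operator with bounded zeroth-order term. Thus $D_u\xi=0$ has local solutions $z^m\xi_0+o(|z|^m)$ for all $m$ and $\xi_0$. Also, elements of the cokernel of the conjugated operator satisfy unique continuation.

The permitted variations add an arbitrary $(0,1)$-form over a small open set. So the universal linearization is onto, even for sections and forms vanishing to high order at the special points. We can therefore cut off a local solution and correct it. This gives a tangent vector with leading term $z^m\xi_0$ at one special point $q$, vanishing to high order at the others.

For $j\in I_q\setminus I$, this vector changes the $m$-th coefficient of $u^*\sigma_j$ at $q$ by $\nabla_{\xi_0}\sigma_j$ and fixes the lower ones. The forms $\nabla\sigma_j$ are independent on $TD_I$. Hence the points $u(q)$ and the coefficients up to order $s_{q,j}$ vary independently. The contact conditions are thus transverse, of codimension $\sum_{j\notin I}B\cdot D_j$, and the leading coefficients vary freely.

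For $i\in I$, the section $\ze_i$ is a nowhere zero holomorphic section of a twist of $u^*L_i$ of degree zero. This is a linear problem of index $1-g'$. Variations with values in $\C^I\subset TX(-\log D)|_{D_I}$ fix $u$ and change these operators by arbitrary forms over a small open set. The same argument gives transversality and free leading coefficients. Adding the indices gives the dimensions.
\end{proof}

Forgetting $\ze$ and the non-contact points gives a family of dimension $\ind$. So for a generic pair, and along a generic path, \emph{every simple sphere has $\ind\ge0$}. We assume this from now on.

\subsection{Counting parameters}
Consider a set of log maps $f$, for varying $(J,\nu)$, with chosen positions and with sections scaled as in (L3). We freely split this set into countably many subsets. Thus we may fix all discrete data, including which components have the same sphere, and we may use local charts and trivializations.

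A \textbf{record} assigns to each $f$ a point of a family $\cK$. This point consists of $(J,\nu)$, finitely many of the spheres of $f$ with distinct images, and finitely many numbers. These spheres are \textbf{old}, and the others are \textbf{new}. The family may contain points that come from no $f$.

A quantity attached to $f$ is \textbf{known} if it is given by a smooth function on $\cK$ that depends on $(J,\nu)$ only through the germ of $J$ along the old spheres. The equations defining $\cK$ will have the same property. A quantity \textbf{costs} at most $e$ if it can be made known by enlarging the record, with $\dim\cK$ growing by at most $e$. Costs may be negative. A quantity with values in a manifold $E$ has \textbf{codimension} at least $e$ if it costs at most $\dim E-e$. We use three rules.

\smallskip\noindent
\textbf{(R1)} \emph{A point of an $e$-dimensional fiber of a submersion over known data costs at most $e$. So does a point of a constructible set of dimension at most $e$ that depends algebraically on known numbers.}

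For the second assertion, stratify so that the projection is a submersion on each stratum. Parametrize it locally, and extend the parametrization off the base stratum. In particular, lower bounds on codimension pass from the target of a submersion to its source.

\smallskip\noindent
\textbf{(R2)} \emph{A sphere costs at most its index. If it is new and its evaluations at some distinct points are known, we may subtract the dimension of the target of these evaluations.}

An old sphere costs $0\le\ind$. For a new one, take the ball in Lemma~\ref{trans} disjoint from the old spheres. Variations in this ball are tangent to $\cK$ and fix every known quantity, so the fiber product is transverse. In particular, suppose a new sphere of depth $I$ passes through a known point of $D_I^\circ$, or its value at a contact point is known modulo $G_I$. Then it costs at most
\begin{equation}\label{new}
c(B)+\de-2.
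\end{equation}

\noindent
\textbf{(R3)} \emph{Let $u,u'$ be old spheres. If $u(z)$ is known, so is $z$. If $u(z)=u'(z')$ and $(u,z)\neq(u',z')$, then $z$ and $z'$ are known.}

Suppose a member of a smooth family of maps $F$ has the expansion $az^m+O(|z|^{m+1})$ at a zero, with $a\ne0$. Its $(m-1)$-st derivative in the real direction vanishes there with injective differential. By the implicit function theorem, all nearby zeros of order $m$ in the family lie on one smooth graph. Countably many such graphs suffice.

The similarity principle \cite[Sec~2.3--2.4]{MS} provides these expansions in the three cases we need. They are $u$ minus a known point, the derivative of a sphere at a critical point, and the composition of $u$ with local equations of a different immersed branch. This proves (R3).

\section{Non-simple maps}
Throughout this section we assume (N) and (S).

\subsection{Trees and chains}
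A \textbf{tree} is a connected union of contracted components that has no marked point and meets the rest of the curve in one node, its \textbf{root}. By stability, a tree contains a non-ghost.

Each connected component of the contracted part is a tree or a \textbf{chain}. A chain is a string $v_1,\dots,v_m$, with trees attached, that joins a principal component on the left to a principal component or a marked point on the right. A node between principal components is a chain with $m=0$. Let $s_0,\dots,s_m$ be the orders along the chain, oriented to the right, and let $\hy_j\in\cE_j$ be the values. For a union $C$ of components, $c(C)$ denotes $c$ of its total class.

The orders on $v$ add up to $A_v\cdot D$. By (N), the order at a root is nonnegative on the side of the tree and nonpositive on the other side, where it cannot be a contact point. As in \cite[Sec~4.4]{FT2}, a component in a tree therefore has at most one contact point, and a component $v_j$ has at most two. So (S) gives $c\ge0$ on every contracted component. Moreover,
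\begin{equation}\label{convex}
s_j-s_{j-1}=(\text{class of $v_j$ and its trees})\cdot D\ge0.
\end{equation}
Hence each coordinate of the position is \textbf{convex} along a chain. If it vanishes at two vertices, it vanishes between them.

\begin{proposition}\label{cluster}
Assume \textup{(A)} or \textup{(B)}. Starting from any record, the following hold.
\begin{itemize}
\item[\textup{(T)}] The value at the root of a tree $T$ has codimension at least $1-c(T)$.
\item[\textup{(C)}] For a chain $C$, the pair $(\hy_0,\hy_m)$ has codimension at least $n-1-c(C)$ in $\cE_0\times\cE_m$.
\item[\textup{(M)}] For a chain $C$ ending at $z_a$, the pair $(\hy_0,u(z_a))$ costs at most $\dim\cE_0+c(C)$.
\end{itemize}
If the adjacent principal components have depth $\eset$, then \textup{(T)}, \textup{(M)}, and \textup{(C)} for chains between principal components improve by one.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{general} and Corollary~\ref{cor}, assuming Proposition~\ref{cluster}]
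Lemma~\ref{trans} shows that the main stratum is regular. It is oriented by the determinant of the Cauchy--Riemann operator, since the contact conditions and domain parameters are complex.

Take any other stratum. Let $\phi(\Sigma)$ have $b$ nodes, and let $t$ trees be attached to principal components. Stratify the cover of $\ov\cM_{g,k}$ by manifolds on which the universal family is topologically trivial. By Lemma~\ref{trans}, the principal components with their sections form families of dimension at most
$$\sum_{v\text{ principal}}c(A_v)+(n-3)(1-g)+k+t+(n-1)b.$$
Record the chains and these $t$ trees successively, using Proposition~\ref{cluster}. Then add the principal components, requiring their values at the nodes to be the recorded ones. This fiber product is transverse, because variations of $\nu$ do not affect the record. Its dimension is at most $d$, and $\st\times\ev$ is a smooth function on it.

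If all principal components have depth $\eset$, there is at least one tree or chain. The improved bounds then give $d-1$.

Otherwise, take a principal $v$ with $p_v\ne0$, and a non-special point $z$ given by a local section of the universal family. Before recording, multiply all $f_w$ by a common $\tau^{p_w}$ so that $f_v(z)$ lies in one of countably many local slices for the action of $G_{p_v}$ on $X_{I_v}$. By Lemma~\ref{trans}, this is one more transverse condition. Again we get $d-1$.

This proves (2). Gromov compactness and Proposition~\ref{limit} then give (3).

For a path of data, treat the time as a known real parameter and perturb the path relative to its endpoints. The same construction gives an oriented cobordism of main strata. Its limit set is covered by manifolds of real dimension at most $2d-1$, so the homology class is constant.

By \cite[Thm~2.13]{FMZ}, a path of symplectic forms can be changed, without changing their cohomology classes, into a path carrying the auxiliary data of \cite{FT2}. The data at the endpoints can be prescribed. Semi-positivity is unaffected by this change. Finally, two covers are compared by pulling back to a common regular cover, as in \cite{FT2,Z}. This multiplies the class by the degree, and the corollary follows.
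\end{proof}

\subsection{Principal components of depth $\eset$}
We first prove the improved bounds, apart from one case.

In a tree, positions increase toward the root. On a chain they are convex. So a tree, or a chain between principal components, lies outside $D$ if the adjacent principal components have depth $\eset$. All its orders then vanish.

The root value of such a tree is a point on a sphere, and costs at most $c(T)+n-2$. If all $v_j$ on such a chain are ghosts, the two end values agree and cost $n$. Otherwise record the first sphere, at cost at most $c+n-3$. Each later sphere is either old, or is added by paying $1$ for a point on its predecessor and using \eqref{new}. The two end points cost $2$. The total is at most $n-1+c(C)$, which suffices.

Now let the chain end at $z_a$. Then $s_0\ge0$, so all $s_j\ge0$, and no $v_j$ has a contact point on its left. Suppose there are non-ghosts among the $v_j$, with spheres $u_1,\dots,u_l$, classes $B_j$ and depths $I_1\subset\dots\subset I_l$. The sphere $u_j$ together with its right-hand point has $c(B_j)+n-|I_j|-2$ parameters.

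Record $u_l$ and $u(z_a)$, and proceed to the left. If $u_j$ is new, pay $1$ for a point of $u_{j+1}$ and impose the $n-|I_{j+1}|$ conditions that the two points agree. Whether new or old, $u_j$ costs at most $c(B_j)+|I_{j+1}|-|I_j|$. The left-hand point of $u_1$ costs $1$, and $\hy_0$ above it costs $\dim\cE_0-n+|I_1|$. The total is at most $\dim\cE_0+c(C)-1$.

If all $v_j$ are ghosts, $u(z_a)$ is the base point of $\hy_0$, and the improved bound is clear for $c(C)\ge1$. What remains is the following statement.
\begin{itemize}
\item[(G)] If $c(C)=0$, $v_1$ is a ghost, and $p_{v_1}\in\Q_{>0}s_0$, then $\hy_0$ has codimension at least $1$.
\end{itemize}
By stability, such a $v_1$ carries a tree. We now prove (T), (G), (C) and (M) under each hypothesis.

\subsection{Proof of Proposition~\ref{cluster} under (A)}
\textbf{Trees.} All orders in a tree are multiples of $\bb$. Follow a path from the root through ghosts to a first non-ghost $w$, and put $S=\Q^{I_w}+\Q\bb$. These ghosts are constant modulo $G_\bb$. So, modulo $G_S$, the root value is the evaluation of the sphere of $w$ at one point, which is its contact point if it has one. This evaluation costs at most $c(A_w)+n-|I_w|-2$, and its target has dimension at least $n-|I_w|-1$. This proves (T).

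In (G), apply this to a tree on $v_1$. We have $p_{v_1}\in S$ and hence $s_0\in S$. So $v_1$ is constant modulo $G_S$, and $\hy_0$ projects to the same evaluation.

\medskip\noindent
\textbf{Chains, step 1: new spheres with $\de=2$.}
A component with a contact point has $\bb\notin\Q^{I_v}$, so it carries no tree. If its sphere has $\de=2$, the cover is $z\mapsto z^\mu$. Such a sphere does not occur in a tree, and by convexity it occurs only once on the chain.

Cut the chain at all new spheres of this kind. Record the pieces first, and add these spheres afterwards with both end values prescribed. Each costs $c(B)+(n-1)-2(n-1)$ by (R2). Here we apply Lemma~\ref{trans} with $L_i^\mu$ in place of $L_i$, because $\ze_i^\mu$ descends to the simple sphere.

Adding up, (C) for the pieces implies (C) for the chain. Together with (M) for the last piece, it implies (M). So we may assume that all spheres with $\de=2$ are old.

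\medskip\noindent
\textbf{Step 2: the quotient.}
By \eqref{convex}, all orders on the chain lie in $Q=\Q\bb+\Q s_0$. Put
$$q=\dim Q\le2,\qquad Q_v=Q\cap\Q^{I_v},\qquad Q_e=Q\cap\Q^{I_e},\qquad E_e=X_{I_e}/G_{Q_e}.$$
Let $y_e\in E_e$ be the image of the value at an edge $e$. Let $\bar f_v$ be the image of $f_v$ in $X_{I_v}/G_{Q_v}$. For a ghost, $\bar f_v$ is constant, so its two values $y_e$ agree.

Suppose the sphere of $v$ has $\de\le1$. Then $Q$ is spanned modulo $Q_v$ by $B\cdot D$, and $\dim Q_v=q-\de$. Modulo $Q_v$, the order is zero at a non-contact point. At a contact point it is $B\cdot D$ times the ramification order of the cover. So for each character $\chi$ of $G_{I_v}/G_{Q_v}$, the section $\ze_v^\chi$ is pulled back from the simple sphere. Thus $\bar f_v$ factors through that sphere.

For every $\de$, then, the sphere and the discrete data determine $\bar f_v$ up to translation by $G_{I_v}/G_{Q_v}$. The value $y_e$ at either end determines this translation up to finite ambiguity. Once $\bar f_v$ is known, the value at a contact end is known, and the value at a non-contact end costs $1$.

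If $\bar f_v$ is known, then $\bar f_{v'}$ costs at most $c(A_{v'})$ for the next non-ghost $v'$, in either direction. If the sphere of $v'$ is new, it has $\de\le1$; pay at most $1$ for the junction value and use \eqref{new}. If it is old, the junction value is known by (R3). The only exception is when the two sides of the junction are the same non-contact point of the same sphere, and then $\bar f_{v'}=\bar f_v$.

\medskip\noindent
\textbf{Step 3: some sphere on the string has $\de\le1$.}
Start at a vertex with the least $\de$. Recording $\bar f_v$ costs at most
$$\ind+|I_v|-\dim Q_v\le c(A_v)+n-3-q+2\de.$$
Propagate in both directions. At each extreme edge $e$, the cost of $y_e$ plus $\dim Q_e$ is at most $q+1-\de$. Indeed, a contact end contributes at most $0+q$. A non-contact end of a sphere with $\de'\ge\de$ contributes $1+(q-\de')$. Since $\dim E_e=n-\dim Q_e$, the pair $(y_0,y_m)$ has codimension at least
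\begin{equation}\label{codimA}
n+1-q-c(C).
\end{equation}
This gives (C).

\medskip\noindent
\textbf{Step 4: the string has only ghosts and old spheres with $\de=2$.}
Any one $y_j$ now determines all the others. So $(y_0,y_m)$ has codimension at least $n-q$. This gives (C) unless $q=2$ and $c(C)=0$. In that case no $s_j$ is a multiple of $\bb$. Choose $w$ and $S$ as above for each tree.

Suppose $Q\subset S$ for some tree. The value $y_j$ next to its ghost projects to the evaluation of $w$, so it costs at most $n-3$. Then $(y_0,y_m)$ has codimension at least $2(n-2)-(n-3)=n-1$.

Otherwise, we show that $\hy_j$ costs at most $0$ once $\hy_{j-1}$ is known. This proves (C). For an old sphere with $\de=2$, the map $f_v$ is known up to $G_{I_v}$, which acts on $\cE_{j-1}$ with finite stabilizers.

A ghost has the form $z\mapsto az^{s}$ modulo $G_\bb$, with $s=s_j$. We can choose the coordinate so that $a$ is known. At the root $z$ of a tree, $az^s$ modulo $G_S$ is the value of $w$. Since $s\notin S$, this $w$ has a contact point, and $z$ is known if its sphere is old. If the sphere is new, $z$ costs $1$ and the sphere costs $-1$ by \eqref{new}. When all roots are known, $f_v$ is known up to $G_\bb$, and $\hy_{j-1}$ determines it up to finite ambiguity.

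\medskip
Finally, (M) follows from (C) if $s_a\ne0$, since then $\dim\cE_m=n-1$. If $s_a=0$, then $q\le1$. In Step 3 we use \eqref{codimA}. In Step 4, $\hy_0$ determines $y_m$ and hence $u(z_a)$.\qed

\subsection{Proof of Proposition~\ref{cluster} under (B)}
Here we divide by the positions. For an edge or leg $e$ at a vertex $v$, put
$$P_e=\Q p_v+\Q s_e,\qquad \rho_e=\dim P_e,\qquad E_e=X_{I_e}/G_{P_e}.$$
These are the same on both sides of a node. We call $\rho_e$ the \textbf{rank} of $e$. In this subsection, the value at $e$ means its image $y_e\in E_e$, and $\bar f_v$ is the image of $f_v$ in $X_{I_v}/G_{p_v}$.

We call $e$ a \textbf{puncture} of $v$ if $s_e\notin\Q p_v$, and \textbf{ordinary} otherwise. The map $\bar f_v$ extends over the ordinary points. A ghost without punctures is \textbf{trivial}; all its values agree.

Let $v$ be a nontrivial vertex on the string of a chain, or in a tree with $c=0$. Its \textbf{ends} are its two string edges in the first case, and its edge toward the root in the second. Let $\kappa_v$ be the number of ends that are punctures. Let $c_v$ be $c(A_v)$ plus the sum of $c(T)$ over the trees attached at the other punctures. A puncture carrying a tree with $c(T)\ge1$ is \textbf{free}.

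A non-ghost is \textbf{plain} if $|I_v|\le1$ and \textbf{deep} otherwise. For plain $v$ we have $\bar f_v=u_v$, and the punctures are the contact points. By (B), all non-ghosts in a tree with $c=0$ are plain.

The \textbf{block} of a nontrivial ghost $v$ consists of $v$ and the ghosts in its trees with $c=0$ that can be reached from $v$ along edges of rank two. Its outer punctures are ends of $v$, free punctures of $v$, and edges to non-ghosts. The spheres of these non-ghosts are the \textbf{leaves} of the block. A leaf has depth $\{i\}$ for some $i$, has $\de=1$ and $c=0$, and so has index $n-3$. It determines the plane and the value of its edge. The bivector $p\wedge s$ on its side of the edge is a positive multiple of $e_i\wedge(B\cdot D)$, where $e_i$ is the $i$-th basis vector.

\begin{lemma}\label{ghost}
Fix the combinatorial type of a block over a point of $D_I^\circ$. Divide the outer punctures into $t$ classes, in each of which the bivectors $p_w\wedge s$ are positive multiples of one another. Consider the configurations $(\bar f_w)$ whose values agree at inner edges and within each class. Their tuples of image curves form a set of dimension at most
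\begin{enumerate}[label=$(\arabic*)$]
\item $\max(0,t-t'-1)$, if the values of $t'\ge1$ classes are prescribed;
\item $t-2$, if instead the curve of $v$ must pass through a prescribed point.
\end{enumerate}
\end{lemma}

\begin{proof}
The bivectors $p_w\wedge s$ sum to zero at each vertex and cancel across inner edges, so $t\ge2$. Put $r=|I|$. If $r=2$, each image curve is a whole one-dimensional torus and there is nothing to prove. Let $r\ge3$.

The tuples form a constructible subset of a product of Chow varieties. Take a general point of an irreducible component $Z$, and lift $Z$ locally to a holomorphic family of configurations. The form $\theta_w=d\log\bar f_w$ spans a line subbundle $\ell_w$ of the trivial bundle on $\P^1$ with fiber $\C^I/\C p_w$. Let $N_w$ be the quotient bundle.

A tangent vector to $Z$ gives holomorphic sections $\xi_w$ of $N_w$, by varying $\log\bar f_w$. At a puncture $e$, $\ell_w$ is spanned by the order vector, and $\xi_w$ is the variation of $y_e$. The map from tangent vectors to $(\xi_w)$ is injective at a general point, since the image curves do not move along its kernel.

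The planes $\C p_w+\ell_w(z)$ sweep out a cone of dimension at most three in $\C^I$. Choose a subspace $K$ of dimension $r-3$ meeting this cone only at $0$. Let $\Omega$ be a volume form on $\C^I/K$. Then
$$\beta_w=\Omega(p_w,\theta_w,\xi_w)$$
is a one-form with at most simple poles, and its residues at the punctures are $\Omega(p_w,s,\xi_w)$. The residues cancel across inner edges. Within each class they are positive multiples of one linear function of the tangent vector.

Suppose these functions vanish for all classes but one. By the residue theorem they vanish for the last class too. The block is a tree of spheres, so all residues vanish, and therefore $\beta_w=0$ for all $w$. Hence $\xi_w$ is a section of the trivial subbundle of $N_w$ with fiber $K$, and is constant. The constant is independent of $w$, because $K$ meets each plane $P_e\otimes\C$ trivially. It is zero if some value is prescribed. This proves (1).

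With nothing prescribed, we get $\dim Z\le(t-1)+(r-3)$. Marking a point on the curve of $v$ adds one. Translations act transitively on the $(r-1)$-dimensional torus containing that point, which gives (2).
\end{proof}

To \textbf{record $v$} means to record the following:
\begin{itemize}
\item for plain $v$, its sphere;
\item for deep $v$, its sphere, the cover with its punctures, and $\bar f_v$;
\item for a ghost, its base point, the image curves of its block, and its leaves.
\end{itemize}
Afterwards the values at the punctures of $v$ are known, and the value at an ordinary point costs $1$. We call $v$ \textbf{fresh} if it is deep, or is plain with a new sphere, or is a ghost with no old leaf.

\begin{lemma}\label{block}
The cost of recording $v$ satisfies the following bounds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $v$ is fresh and the value at one end is known, it is at most $c_v+\kappa_v-2$.
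\item If $v$ is not fresh, it is $0$ for plain $v$. For a ghost it is at most $c_v$, provided at most one puncture end has an unknown value.
\item If $I_v\ne\eset$ and $\kappa_v\le1$, it is at most $c_v+n-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For plain $v$, (a) is \eqref{new}, since $\de\le\kappa_v$, and (b) is clear.

For a ghost, the base point is known from the given value or from an old leaf. Take one class for each puncture end, each free puncture, and each distinct leaf. There are at most $c_v$ free punctures. Record the curves by Lemma~\ref{ghost} and (R1). Then add the new leaves, each at cost $-1$ by \eqref{new}. This gives (a) and (b).

Let $v$ be deep, with a cover of degree $\mu$. By (B) and \eqref{new}, its sphere costs at most $c(B)+\de-2$, whether it is old or new. The preimages of the contact points are puncture ends. By Riemann--Hurwitz, the cover together with its puncture ends has $(2-\de)\mu-2+\kappa_v$ parameters. Each free puncture adds one.

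Consider the remaining punctures $z$ in turn. The vertex $w$ attached at $z$ is a leaf or a nontrivial ghost, and all the leaves involved have their contact point at $u_v(z)$. If $w$ is not fresh, or if $u_v(z)$ is the image of an earlier one of these punctures, then $z$ is known by (R3). Otherwise pay $1$ for $z$, and record $w$ after $\bar f_v$. These vertices $w$ have different base points, so they stay fresh, and each costs at most $-1$ by the cases already proved.

It remains to fix the translation of $\bar f_v$ by $G_{I_v}/G_{p_v}$. If the known end is a contact point or is ordinary, its value determines this translation. If it is a non-contact puncture, one parameter of the translation remains. In that case the image of the end under the cover is known, which removes one parameter of the cover. So the total is at most
$$c(B)+(2-\de)(\mu-1)+\kappa_v-2+\#\{\text{free punctures}\}\le c_v+\kappa_v-2,$$
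where we used (B) again.

For (c) with $v$ fresh, first record the value at an end, choosing the puncture end if there is one. This costs $n-1-\kappa_v$; then apply (a). For plain $v$, (R2) gives the bound in any case. A ghost that is not fresh has a leaf of index $n-3\ge0$, so (b) suffices.
\end{proof}

\noindent\textbf{Trees.} We may assume $c(T)=0$. Pass from the root through trivial vertices to a nontrivial $w$. If $I_w\ne\eset$, its end value costs at most $(n-3)+(1-\kappa_w)$ by (c), in a space of dimension $n-1-\kappa_w$. If $I_w=\eset$, it costs at most $n-2$, in a space of dimension at least $n-1$. This proves (T).

In (G) we have $\cE_0=E_0$, and the left end of $v_1$ is ordinary. If $v_1$ is trivial, $\hy_0$ is the root value of one of its trees, and the preceding argument applies. Otherwise (c) shows that $\hy_0$ costs at most $n-2$.

\medskip\noindent
\textbf{Chains, step 1: some edge has rank at most one.}
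Delete the trivial vertices from the string. If none remain, $y_0=y_m$, and (C) and (M) are immediate. Otherwise we claim that $(y_0,y_m)$ costs at most
\begin{equation}\label{costB}
n+1+c(C)-\max(\rho_0,1)-\max(\rho_m,1).
\end{equation}
Since $\dim E_e=n-\rho_e$, this implies both (C) and (M).

Suppose $v$ is recorded and $v'$ is adjacent to it. If $v'$ is not fresh, (b) applies, because a puncture of a ghost has rank two and so is a puncture on both sides. If $v'$ is fresh, pay $1$ when the edge is ordinary for $v$, and use (a).

Thus $v'$ costs at most $c_{v'}$, with one exception: $v'$ is fresh, $I_{v'}=\eset$ and $\kappa_{v'}=2$, when the cost is $c_{v'}+1$. By convexity, $v'$ is then the only vertex of depth $\eset$ on the string. A following vertex $v''$ meets it at an ordinary end with known value. If $v''$ is fresh, it costs at most $c_{v''}-1$, which compensates. If it is not fresh, we omit $v'$ and record $v''$ by (b). If there is no following vertex, the extreme edge has rank one and its value is known.

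Now suppose some remaining $v$ has $I_v\ne\eset$ and $\kappa_v\le1$. Start there using (c), and propagate both ways. An extreme edge of rank two costs nothing more. Each other extreme edge costs at most one more, either for an ordinary point or for the exception above. This gives \eqref{costB}.

If there is no such $v$, all remaining vertices have depth $\eset$. Indeed, a vertex with $I_v\ne\eset$ and $\kappa_v=2$ would force all edges to have rank two. A single vertex of depth $\eset$, with both end values, costs at most $c_v+n-1$. If there are several, the first one with its left value costs at most $c_v+n-2$. No exceptional step occurs, and the last value costs at most $1$. This again gives \eqref{costB}.

\medskip\noindent
\textbf{Step 2: all edges have rank two.}
Now $\kappa_v=2$ along the string, and (M) follows from (C). Once a value $y_j$ is known, (a) and (b) let us propagate in both directions at cost at most $c_v$ per vertex. So (C) holds if we can start with cost $n-3$, apart from the terms $c_v$. This is possible in each of the following cases.
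\begin{enumerate}[label=(\roman*)]
\item Some plain $v$ on the string has $\de=1$. Use (R2).
\item For some ghost $v$ on the string, an end has the same image in the normalization of the curve of $v$ as the other end or as a free puncture. Merge these two punctures into one class. This lowers $t$ by one, so the proof of (c) applies.
\item Some $y_j$ is the value at a puncture, with the same plane, of a vertex $w$ in a tree with $c=0$. Apply (c) to $w$.
\end{enumerate}

Suppose none of these occurs. We show that, once $\hy_{j-1}$ is known, $\hy_j$ costs at most $c$ of $v=v_j$ and its trees. Starting from $\hy_0$, this gives (C).

Record $v$ at cost at most $c_v$. Then the parametrized map $\bar f_v$ and its punctures are known. For deep $v$ this is part of the record. For plain $v$ we have $\de=2$, so the cover is $z^\mu$. For a ghost, (ii) and (iii) exclude any other puncture over the image of an end. So the map to the normalization is again $z^\mu$, in suitable coordinates.

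The remaining special points $z$ are ordinary roots of trees $T$. If $c(T)\ge1$, pay $1$ for $z$. Otherwise pass through trivial vertices to a nontrivial $w$ in $T$. If $w$ is fresh, pay $1$ for $z$ and recover it by (a). If $w$ is not fresh, record it at no cost by (b). Then $z$ is known, in each of the possible cases:
\begin{itemize}
\item If $I_w=\eset$, then $\bar f_v(z)$ is the known contact value of $w$, and $\bar f_v$ is not constant.
\item If $w$ is plain with $|I_w|=1$, its sphere has $\de=0$ and the sphere of $v$ has $\de=2$. Apply (R3).
\item If $w$ is a ghost and $v$ is deep, then $u_v(z)$ is known.
\item If both are ghosts, their curves are distinct because (iii) fails. So they meet in finitely many points.
\end{itemize}
Once all special points are known, $f_v$ is known up to $G_{p_v}$. This group acts on $\cE_{j-1}$ with finite stabilizers, so $\hy_{j-1}$ determines $f_v$ and $\hy_j$ up to finite ambiguity.\qed

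\subsection{Genus zero maps without perturbation}
\begin{proof}[Proof of Theorem~\ref{unstable}]
We show that the evaluation of any log map, other than a simple map in the main stratum, costs at most $d-1=c(A)+n-4+k$. The rest of the proof is as for Theorem~\ref{general}.

If $k=0$, take any sphere; it has $\de=0$. If $k=1$, take a first sphere seen from the marked point. The cost is at most $c(B)+n-|I|-3+k$. This suffices unless $I=\eset$ and $c(B)=c(A)$. In that case positivity and stability force a simple map in the main stratum.

Let $k=2$, and consider the chain between the marked points. If its string has only ghosts, both marked points map to one point on a sphere of a tree. This costs at most $c(A)+n-2$.

Otherwise, remove the part of the string between repeated spheres. This leaves distinct spheres $u_1,\dots,u_l$, of classes $B_j$ and depths $I_j$, each with an entry and an exit point. By convexity, its contact points are among these two, and the $j$-th junction lies in $D^\circ_{I_j\cup I_{j+1}}$. Each sphere with its two points has at most $c(B_j)+n-|I_j|-1$ parameters. By (R2), the total cost is at most
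$$\sum_jc(B_j)+n-l-\sum_j|I_j|+\sum_{j<l}|I_j\cup I_{j+1}|=\sum_jc(B_j)+n-l-\Big|\bigcap_jI_j\Big|.$$
The equality holds because each set $\{j:i\notin I_j\}$ is an interval. This suffices unless $l=1$, $I_1=\eset$ and $c(B_1)=c(A)$, which again is the excluded case.
\end{proof}

\subsection{An example in dimension four}
\begin{proof}[Proof of Proposition~\ref{counter}]
Let $X=\P^3\times\P^1$, with coordinates $x_i$ and $t_i$. Put
$$D_1=\{x_0t_0=x_1t_1\},\qquad D_2=\{t_1=0\},\qquad D_3=(\text{general cubic surface})\times\P^1.$$
These divisors are nef and their sum is anticanonical. The stratum $D_{12}$ is a plane, and $D_{123}$ is a smooth cubic in it.

Let $\Lambda\subset D_{12}$ be a flex line, of class $B$, with flex point $x$. It is regular, with $\de=1$, index $0$ and $B\cdot D=(1,0,3)$. The fibers $\P^1$ over the line $x_0=x_1=0$ lie in $D_1$. Those missing $D_3$ are regular, with $\de=1$, index $1$, and class $B'$ satisfying $B'\cdot D=(1,1,0)$. Their contact points lie on a line of $D_{12}$, which meets $\Lambda$ transversely away from $x$. So $\Lambda$, $x$, and a fiber $\Lambda'$ meeting $\Lambda$ persist for all nearby logarithmic $J$.

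Form a chain whose string is a single ghost $v$ at $x$, with $s_0=(-1,0,0)$ and $s_1=(2,1,6)$. Attach two trees to $v$. The first is $\Lambda$, with root order $a_1=(1,0,3)$. The second is another copy of $\Lambda$ carrying $\Lambda'$, with root order $a_2=(2,1,3)$.

Join two rational principal components $\Sigma',\Sigma''$, mapped to $D_{123}$ with degree zero, by seven copies of this chain. Put two marked points on each. Their contact vectors are $7(1,0,0)$ and $0$ on $\Sigma'$, and $7(2,1,6)$ and $0$ on $\Sigma''$. Then $g=6$, $k=4$, $A=7(2B+B')$ and $d=-1$. Condition (L2) holds with the positions
$$\begin{array}{c|c|c|c|c|c}
\Sigma'&v&\Sigma''&\text{first }\Lambda&\text{second }\Lambda&\Lambda'\\\hline
(5,2,3)&(4,2,3)&(6,3,9)&(3,2,0)&(2,1,0)&(1,0,0).
\end{array}$$

Each principal component has nine special points and so six moduli. Near a general point of this stratum of the cover, use local coordinates $\tau_2,\dots,\tau_7$ for these moduli, and put $\tau_1=0$. Choose a smooth family of functions $\psi_\tau$ on the component, with $\psi_0=0$. Require $\psi_\tau$ to be locally constant near the special points and equal to $\tau_j$ at the $j$-th nodal point.

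In a flat coordinate on $D_{123}$ centered at $x$, let $\nu_0=\bar\partial\psi_\tau$. Do this for both components, and extend $\nu_0$ to a perturbation. The nearby solutions are $\psi_\tau$ plus a constant. The condition that all nodal points map to $x$ has the nondegenerate solution $\tau=0$. This solution persists for all $(J,\nu)$ near $(J_0,\nu_0)$, where $J_0$ is the integrable structure.

All components are rational, so sections with the required orders exist. For (L3), fix the sections on $\Sigma'$ and $\Sigma''$ arbitrarily. On each ghost take
$$\ze=\alpha\,z^{-s_0}(z-q_1)^{-a_1}(z-q_2)^{-a_2},\qquad\alpha\in(\C^*)^3.$$
The quotient of $(\C^*)^3$ by $G_{s_0}G_{s_1}$ is given by the character $(0,6,-1)$. Under it, the ratio of the leading coefficients at $0$ and $\infty$ is $(q_1/q_2)^3$. This takes every value in $\C^*$ with $q_1\neq q_2$, so both end values can be matched. At each remaining node, the torus of the component farther from $v$ acts transitively on the fiber of $\cE_q$. So those values can be matched as well.

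We have obtained a log map, and it is non-simple because $\Lambda$ is repeated. Finally, $c=0$, and (N) holds near $(J_0,\nu_0)$ by Gromov compactness.
\end{proof}

\appendix
\section{Limits of maps in the main stratum}\label{app}
\begin{proof}[Proof of Proposition~\ref{limit}]
By the graph construction we may assume $\nu_t=0$. Fix $i$, and put $\tau_t=u_t^*\sigma_i$ and $\psi_t=\log|\tau_t|$. The Laplacian of $\psi_t$ is the sum of a pulled-back curvature form and point masses at the marked points. By the energy bound, its total variation is bounded. Testing against truncations of $\psi_t$ gives
$$\int_{\{a<\psi_t<a+1\}}|d\psi_t|^2\le C\qquad\text{for all $a$ and $t$}.$$

On a disc away from the special points of the limit, use convergent holomorphic trivializations and write $\tau_t=e^{g_t}$. The function $\operatorname{Re}g_t-\psi_t$ is bounded in $C^1$. So the area covered by $g_t$ in any vertical strip of width one is bounded. By Bloch's theorem, $g_t'$ is locally bounded.

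After passing to a subsequence, there are therefore constants $a_{v,t}$ such that $\tau_t/a_{v,t}$ converges, away from the special points of $v$, to a nowhere zero holomorphic section $\ze_{v,i}$. We take $a_{v,t}=1$ if $i\notin I_v$; otherwise $a_{v,t}\to0$. At a marked point, apply the maximum principle to $\tau_t/(a_{v,t}z^{s_{ai}})$ and its inverse. It shows that $\ze_{v,i}$ has order $s_{ai}$.

Consider a neck $\{xy=\epsilon_t,\ |x|,|y|\le1\}$ of small energy joining $v$ and $v'$, and trivialize $L_i$ near its image. In the cylindrical metric, $|du_t|\le C(|x|^\gamma+|y|^\gamma)$ for some $\gamma>0$; see \cite[Sec~4.7]{MS}. Restrict the $(0,1)$-part of the connection form to $|x|\ge|y|$, and extend it by zero to the $x$-disc. It is $O(|x|^{\gamma-1})$, so it converges in $L^p$ for some $p>2$. Its Cauchy transform, normalized to vanish at $0$, converges uniformly. The same holds on the $y$-disc.

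The sum of the two transforms gives a holomorphic trivialization on the neck. In the limit it gives trivializations on the two discs that agree at the node. Since $\tau_t$ has no zeros on the neck, it has the form
$$\tau_t=b_t\,x^{s}e^{F_t(x)+G_t(y)},\qquad F_t(0)=G_t(0)=0,$$
with $F_t$ and $G_t$ holomorphic on the discs. The winding number $s$ is eventually constant.

Taking Fourier components on the two boundary circles shows that $F_t$, $G_t$, $b_t/a_{v,t}$ and $b_t\epsilon_t^s/a_{v',t}$ converge. Hence $\ze_{v,i}$ and $\ze_{v',i}$ are meromorphic, of orders $s$ and $-s$, which is (L1). Their leading coefficients $\eta,\eta'$ satisfy
\begin{equation}\label{ratio}
\epsilon_t^s\,a_{v,t}/a_{v',t}\longrightarrow\eta'/\eta.
\end{equation}

Taken over all nodes and all $i$, the left side of \eqref{ratio} is a homomorphism of algebraic tori. Its variables are the $\epsilon_t$ and the $a_{v,t}$ with $i\in I_v$. Its image is closed, so it contains the limit. This is (L3).

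Now apply $-\log|\cdot|$. All the variables tend to $+\infty$, while their image under the corresponding rational linear map stays bounded. So the kernel of that map contains a positive vector, and hence a positive integral vector. This is (L2).
\end{proof}

\end{document}
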